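\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem*{thmA}{Theorem A}
 \newtheorem*{thmB}{Theorem B}
 \newtheorem*{thmC}{Theorem C}
 \newtheorem*{thmD}{Theorem D}
 \newtheorem*{lemA}{Lemma A.1}
 \newtheorem*{propA}{Proposition A.2}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Weakly complete flat fronts in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murata and Umehara classified the weakly complete flat fronts in $\R^3$ whose singular set is compact, and left open whether every weakly complete flat front is an admissible developable surface. We classify all weakly complete flat fronts in $\R^{n+1}$, $n\ge2$, with no assumption on singular points, umbilic points or orientability. Such a front is foliated by complete affine $(n-1)$-planes, the foliation is of class $C^1$, and one curve crosses each leaf exactly once. Thus the answer to their question is affirmative in the $C^1$ sense. It is negative in the $C^\infty$ sense, and $C^1$ is the optimal regularity. We give a representation formula, together with necessary and sufficient conditions on its data for weak completeness and for smoothness. As an application, their theorem on umbilics and orientability holds as soon as one component of the singular set has bounded image.
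\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the global structure of flat hypersurfaces with singularities in $\R^{n+1}$, $n\ge 2$. By the theorem of Hartman and Nirenberg \cite{HN} (see also Massey \cite{M}), a complete flat immersed hypersurface is a cylinder over a plane curve. Murata and Umehara \cite{MU} showed that many more examples appear among wave fronts.

Let $M$ be a connected $n$-manifold and $r\in\{1,\infty,\omega\}$. A {\it front of class $C^r$} is a $C^r$-map $f:M\to\R^{n+1}$ together with a $C^r$-map $\nu:M\to S^n$, such that $df\cdot\nu=0$ and
$$L:=(f,\nu):M\to\R^{n+1}\times S^n$$
is an immersion. If $\nu$ is given only up to sign, $f$ is called a {\it p-front}. A p-front is {\it co-orientable} if the sign can be chosen globally. Every $C^2$-immersed hypersurface is a p-front of class $C^1$. We say that $f$ is {\it flat} if $d\nu$ has rank at most one everywhere. A point of a flat p-front is {\it singular} if $f$ is not an immersion there, and {\it umbilic} if $d\nu$ vanishes there.

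\begin{definition}[\cite{MU}]
A p-front is {\it weakly complete} if its {\it lift metric}
$$ds^2_\#:=df\cdot df+d\nu\cdot d\nu$$
is complete. It is {\it complete} if $df\cdot df$ becomes a complete Riemannian metric after the addition of a symmetric tensor with compact support.
\end{definition}

A complete p-front is weakly complete and has compact singular set. The following is known about such p-fronts.

\begin{fact}[Murata--Umehara {\cite[Theorem A]{MU}} for $n=2$, Honda \cite{H2} for $n\ge3$]\label{fact}
Let $f:M\to\R^{n+1}$ be a complete flat p-front of class $C^\infty$ with a singular point. Then $n=2$, $f$ is co-orientable and has no umbilic points, and $M$ is diffeomorphic to $S^1\times\R$.
\end{fact}

For $n=2$ this leads to a representation formula \cite[Theorem B]{MU}. The weakly complete class is much larger. It is closed under coverings, it contains M\"obius bands \cite{KU}, and it has members with singular points in every dimension \cite{H2}. Its structure was known only away from the umbilic points (\cite[Section 4]{MU}, \cite{H2}). In \cite[Section 4]{MU} it is left open whether a weakly complete flat front in $\R^3$ is {\it developable}, and whether it is {\it admissible}. Developable means that there are local vector fields $\xi$ with $|df(\xi)|=1$ whose integral curves are mapped into straight lines, with $\nu$ constant along each of them. Admissible means that, in addition, these lines are complete and have a generator in the following sense.

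\begin{definition}
A {\it ruling} of $f$ is a set $\phi(A)\subset M$, where $A\subset\R^{n+1}$ is an entire affine $(n-1)$-plane and $\phi:A\to M$ is a continuous map such that $f\circ\phi$ is the identity and $\pm\nu\circ\phi$ is constant. Suppose that $M$ is foliated by rulings. A {\it generator} is a $C^1$-curve $c:J\to M$, with $J=\R$ or $J=S^1=\R/\Z$, which is transversal to the rulings and meets each of them exactly once.
\end{definition}

Our main result is the following.

\begin{thmA}
Let $f:M\to\R^{n+1}$ be a weakly complete flat p-front of class $C^1$ which is not a hyperplane. Then exactly one ruling passes through each point of $M$. The direction of this ruling is a $C^1$-function of the point, and its derivative vanishes at the umbilic points. Moreover, $f$ has a generator. In particular, $M$ is diffeomorphic to $\R^n$ or to a vector bundle over $S^1$.
\end{thmA}

So, for $n=2$, every weakly complete flat p-front is an admissible developable with $\xi$ of class $C^1$, and $M$ is a plane, a cylinder or a M\"obius band.

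To state the classification, we call a triple of $C^1$-maps $\sigma:\R\to\R^{n+1}$ and $\nu,\eta:\R\to S^n$ a {\it strip over $J$} if
\begin{enumerate}
\item[(S1)] $\nu\cdot\eta=\nu\cdot\sigma'=0$, and $\nu'=\kappa\eta$ for some function $\kappa$;
\item[(S2)] $\eta'=0$ and $\sigma'\cdot\eta\ne0$ at each zero of $\kappa$;
\item[(S3)] in the case $J=S^1$, the maps $\sigma$, $\pm\nu$ and $\pm\eta$ have period $1$.
\end{enumerate}
A strip defines a manifold and a map by
\begin{equation}\label{eq:rep0}
M:=\bigl\{(t,x)\in J\times\R^{n+1}\,;\,x-\sigma(t)\perp\nu(t),\eta(t)\bigr\},\qquad f(t,x):=x.
\end{equation}
There is an orthonormal frame $e_1,\dots,e_{n-1}$ of $\{\nu,\eta\}^\perp$, defined for $t\in\R$, such that
\begin{equation}\label{eq:frame}
\sigma'=b\eta+\sum a_je_j,\qquad \nu'=\kappa\eta,\qquad e_j'=\mu_j\eta,\qquad \eta'=-\kappa\nu-\sum\mu_je_j
\end{equation}
(see Lemma~\ref{lem:strip}). On the universal cover $\R\times\R^{n-1}$ of $M$, the map \eqref{eq:rep0} becomes
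\begin{equation}\label{eq:rep}
f(t,w)=\sigma(t)+w_1e_1(t)+\dots+w_{n-1}e_{n-1}(t).
\end{equation}
We write $a=(a_j)$ and $\mu=(\mu_j)$. By solving \eqref{eq:frame}, one obtains a strip over $\R$ from any continuous functions $a,b,\kappa,\mu$ such that $\mu=0$ and $b\ne0$ at the zeros of $\kappa$.

\begin{thmB}
Each strip gives a flat p-front \eqref{eq:rep0} of class $C^1$, with normal $\pm\nu(t)$. If $J=S^1$, it is weakly complete. If $J=\R$, it is weakly complete if and only if, for $H=[0,\infty)$ and for $H=(-\infty,0]$,
\begin{equation}\label{eq:W}
\int_H\bigl(|\kappa|+|b+\mu\cdot w|\bigr)\,dt=\infty
\end{equation}
for every $w:H\to\R^{n-1}$ such that $w(t)+\int_0^ta\,dt$ has finite total variation. Conversely, every weakly complete flat p-front of class $C^1$ is of this form, up to a diffeomorphism of $M$.
\end{thmB}

It remains to single out the smooth fronts. One might expect them to be those with smooth strips, but this is false. For a multi-index $\alpha$, let $\eta^\alpha$ denote the corresponding monomial in the components of $\eta$.

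\begin{thmC}
\begin{enumerate}[\rm(1)]
\item Suppose that
\begin{equation}\label{eq:moment}
\sigma\ \text{ and }\ \eta^\alpha\nu'\ \text{ are of class $C^\infty$ for all multi-indices $\alpha$}\quad(|\alpha|\ge0).
\end{equation}
Then \eqref{eq:rep0} is a p-front of class $C^\infty$, for a unique smooth structure compatible with the $C^1$-structure of $M$. Conversely, every weakly complete flat p-front of class $C^\infty$ comes from a strip satisfying \eqref{eq:moment}.
\item In Theorem A, if $f$ is of class $C^\infty$ and $d\nu$ nowhere vanishes to infinite order, then the direction of the rulings is of class $C^\infty$. If $f$ is of class $C^\omega$, then so is this direction.
\item There is a weakly complete flat front of class $C^\infty$ in $\R^3$ which is not developable by vector fields of class $C^2$. More generally, for weakly complete flat fronts of class $C^\infty$ in any dimension, the derivative of the direction of the rulings can have an arbitrarily bad modulus of continuity.
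\end{enumerate}
\end{thmC}

The question of Murata and Umehara is thus settled: the answer is yes in the classes $C^1$ and $C^\omega$, and no in the class $C^\infty$. The classification also gives the following stronger form of Fact~\ref{fact}.

\begin{thmD}
Let $f:M\to\R^{n+1}$ be a weakly complete flat p-front of class $C^1$. Suppose that some connected component of its singular set has bounded image in $\R^{n+1}$. Then $n=2$, $f$ is co-orientable and has no umbilic points, and $M$ is orientable. The singular set is connected and meets each ruling in exactly one point. If the component is compact, then $M$ is diffeomorphic to $S^1\times\R$ and $f$ is complete.
\end{thmD}

Section 1 constructs the rulings and proves their regularity. Theorems A and B are proved in Section 2, Theorem C in Section 3, and Theorem D in Section 4. The appendix contains the estimate behind condition \eqref{eq:moment}.

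We close with some remarks on earlier work. Lemma~\ref{lem:massey} is Massey's lemma \cite{M}, which was extended to smooth fronts in \cite{MU} and \cite{H2}; we prove it in the class $C^1$. Passing to limits of rulings, and filling the planar regions with parallel ones, goes back to the proofs of the cylinder theorem \cite{HN,M}. In that setting disjoint complete rulings are parallel, which is not so for fronts. Formula \eqref{eq:rep} is in \cite[Section 2]{MU} for smooth admissible developables, and in \cite{H2} around non-umbilic points. Local examples of smooth flat surfaces with non-smooth rulings are classical (\cite[3.9.4]{K}, \cite{U}); the point of Theorem C is what remains of this phenomenon under weak completeness. The appendix is in the spirit of Joris' theorem \cite{J,AM}. Weakly complete fronts with a non-zero constant principal curvature are classified in \cite{H1}.

\section{Rulings of flat fronts}

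In this section $M$ is simply connected, and $f$ is a weakly complete flat front of class $C^1$ whose normal $\nu$ is not constant. We give $M$ the distance of the lift metric. This metric is only continuous, but $M$ is a complete and locally compact length space, so its closed bounded subsets are compact. Since $L$ is an immersion, the following two rules hold.
\begin{enumerate}
\item[(L1)] Two continuous maps of a connected space into $M$ are equal if they agree at one point and have the same composition with $L$.
\item[(L2)] If $f$ is a front of class $C^r$, a continuous map $\phi$ into $M$ is of class $C^r$ whenever $L\circ\phi$ is.
\end{enumerate}
In particular, a ruling is a closed $C^1$-submanifold of $M$, the map $\phi:A\to M$ preserves the lengths of curves, and $A$ is perpendicular to $\nu$. The Arzel\`a--Ascoli theorem now gives the following.

\begin{lemma}\label{lem:limit}
Let $\Lambda_j$ be rulings through points $q_j$, with $q_j\to q$. Parametrize $\Lambda_j$ isometrically by $\R^{n-1}$, with origin at $q_j$. Then a subsequence converges, uniformly on compact sets, to a ruling through $q$.
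\end{lemma}

Let $\Omega$ be the open set of non-umbilic points, and $K$ its closure.

\begin{lemma}\label{lem:massey}
Exactly one ruling passes through each point of $\Omega$, and it is contained in $\Omega$. On $\Omega$, the image of $d\nu$ is perpendicular to the ruling, and the direction of the ruling is of class $C^1$.
\end{lemma}

\begin{proof}
By the rank theorem, each point of $\Omega$ has $C^1$-coordinates $(t,u)\in I\times\Delta$, with $\Delta\subset\R^{n-1}$ a ball, in which $\nu=\gamma(t)$ and $\gamma'\ne0$. We have $d(f\cdot\nu)=(f\cdot\gamma')\,dt$. Hence $f\cdot\nu$ is a function $h(t)$ of $t$ alone, and
$$f\cdot\gamma(t)=h(t),\qquad f\cdot\gamma'(t)=h'(t).$$
These two equations define an $(n-1)$-plane $A(t)$. Since $L$ is an immersion, $f$ is a local diffeomorphism of the slice $\{t\}\times\Delta$ into $A(t)$. For $t$ near a given value, $A(t)$ is spanned by $n$ points $f(t,u_0),\dots,f(t,u_{n-1})$ with fixed $u_i$. So its direction is of class $C^1$, and so is $\eta:=\gamma'/|\gamma'|$.

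Differentiating $(f(t,u)-f(t,u_0))\cdot\eta(t)=0$ in $t$, we find that on each slice
$$\rho:=\frac{f_t\cdot\eta}{|\gamma'|}$$
is an affine function of the point $f(t,u)$. If $X\ne0$ is orthogonal to the slice, then $df(X)=\rho\,d\nu(X)$. Thus $\rho$ does not depend on the coordinates, and the norm of $d\nu$ in the lift metric satisfies
\begin{equation}\label{eq:norm}
|d\nu|^2=\frac1{1+\rho^2}.
\end{equation}

The slices define a foliation of $\Omega$. Let $N$ be a leaf. Since $N$ is connected, $\nu$ is constant on it, $f$ maps it into one plane $A$, and $\rho=\ell\circ f$ on $N$ for one affine function $\ell$ on $A$. Suppose that a half-open segment of $A$ has been lifted to $N$. The lift has finite length, so it converges to a point $q\in M$. By \eqref{eq:norm}, $|d\nu|^2=1/(1+\ell(f(q))^2)>0$ at $q$. Therefore $q\in\Omega$, the tail of the lift lies in the slice through $q$, and the lift can be continued. So the flat metric that $N$ inherits from $A$ is complete. Hence $f:N\to A$ is a covering, and so a bijection. Thus $N$ is a ruling.

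A ruling through $p\in N$ lies in the slice through $p$ near that point. Its image is therefore $A$, and it equals $N$ by (L1).
\end{proof}

Let $q$ be an umbilic point. Let $\Pi$ be the hyperplane through $f(q)$ perpendicular to $\nu(q)$, and $\pi$ the orthogonal projection onto $\Pi$. Then $\pi\circ f$ is a local diffeomorphism at $q$. A {\it graph chart} at $q$ is a diffeomorphism $\chi$ of a convex open neighborhood $B\subset\Pi$ of $f(q)$ onto a neighborhood of $q$, such that $\pi\circ f\circ\chi$ is the identity. If a ruling $\Lambda$ meets $\chi(B)$, then $T:=\pi(f(\Lambda))$ is a hyperplane of $\Pi$, which we call the {\it trace} of $\Lambda$. We have
\begin{equation}\label{eq:trace}
\chi(T\cap B)\subset\Lambda.
\end{equation}
Indeed, $\chi$ agrees with the inverse of $\pi\circ f|_\Lambda$ on a non-empty, open and closed subset of the connected set $T\cap B$. So two such rulings meet whenever their traces meet in $B$.

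\begin{lemma}\label{lem:K}
Exactly one ruling passes through each point of $K$, and it is contained in $K$.
\end{lemma}

\begin{proof}
Let $q\in K\setminus\Omega$. By Lemmas~\ref{lem:limit} and \ref{lem:massey}, there is a ruling $\Lambda\subset K$ through $q$ which is a limit of rulings $\Lambda_j\subset\Omega$. Let $\tilde\Lambda$ be another ruling through $q$. It is disjoint from $\Omega$ by Lemma~\ref{lem:massey}. By (L1), $f(\Lambda)$ and $f(\tilde\Lambda)$ are different hyperplanes of $\Pi$, so they cross at $f(q)$. In a graph chart at $q$, the trace of $\Lambda_j$ then meets that of $\tilde\Lambda$ in $B$ for large $j$. Hence $\tilde\Lambda$ meets $\Lambda_j\subset\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $W$ be a component of $M\setminus K$. Then $f$ maps $W$ bijectively onto an open half-space or an open slab of a hyperplane. Exactly one ruling passes through each point of $W$.
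\end{lemma}

\begin{proof}
On $\overline W$ the normal $\nu$ is constant, and $f$ takes values in a hyperplane $\Pi$. The map $f:W\to\Pi$ is a local isometry, and $\partial W\subset K$. For $q\in K$ let $\Lambda_q$ be the ruling through $q$.

We first show that $f|_W$ is injective with convex image. Call a path $c:[0,1]\to\overline W$ {\it straight} if $f\circ c$ is affine. Fix $p\in W$. The set of points joined to $p$ by a straight path in $W$ is open. To see that it is closed in $W$, take such paths $c_j$ whose endpoints converge in $W$. A subsequence converges to a straight path $c$ in $\overline W$. Suppose that $c$ passes through a point $q\in K$. The segment $f\circ c$ is not contained in $f(\Lambda_q)$, since otherwise (L1) would give $p\in\Lambda_q\subset K$. So it crosses $f(\Lambda_q)$ transversally in $\Pi$, at an interior point. By \eqref{eq:trace}, $c_j$ meets $\Lambda_q$ for large $j$, which is impossible. Thus any two points of $W$ are joined by a straight path in $W$, and our claim follows.

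Put $D:=f(W)$. The inverse $\psi:D\to W$ is $1$-Lipschitz, so it extends continuously to $\overline D$, and $\psi(\partial D)\subset K$. If $D=\Pi$, then $W$ is closed and equals $M$, which has been excluded. So $\partial D$ is not empty. For $z\in\partial D$ put $A_z:=f(\Lambda_{\psi(z)})$. If $A_z$ contained a point $z_1\in D$, then (L1) applied to the segment $[z,z_1]$ would give $\psi(z_1)\in K$. Hence $A_z$ is a supporting hyperplane of $D$ in $\Pi$.

We claim that $\partial D\subset A_z$ near $z$. Take a graph chart $\chi:B\to M$ at $\psi(z)$, and a point $z_0\in D\cap B$. As in \eqref{eq:trace}, $\psi=\chi$ on $\overline D\cap B$. Suppose that points $z_j\in\partial D\setminus A_z$ tend to $z$. The rulings through $\psi(z_j)$ and $\psi(z)$ are disjoint, so $A_{z_j}\cap B$ lies strictly on the same side of $A_z$ as $D$. Also $A_{z_j}\to A_z$ by Lemmas~\ref{lem:limit} and \ref{lem:K}. For large $j$, the hyperplane $A_{z_j}$ therefore meets the open segment $(z,z_0)\subset D$. This contradiction proves the claim.

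So $\partial D$ coincides with a hyperplane of $\Pi$ near each of its points. Hence $A_z\cap\partial D$ is open and closed in $A_z$, and $A_z\subset\partial D$. A closed convex set containing a hyperplane is a union of parallel hyperplanes, so $D$ is a half-space or a slab. The map $\psi$ carries the hyperplanes contained in $D$ to rulings which fill $W$. Any ruling which meets $W$ avoids $K$ by Lemma~\ref{lem:K}. So it lies in $W$, and is one of these.
\end{proof}

We now know that exactly one ruling passes through each point of $M$. By Lemma~\ref{lem:limit}, it depends continuously on the point. As $M$ is simply connected, there is a continuous map $\eta:M\to S^n$ such that the ruling through $p$ has the direction $\{\nu(p),\eta(p)\}^\perp$.

Given an umbilic point $q$, we call orthogonal coordinates $(x,y,z)\in\R\times\R^{n-1}\times\R$ {\it adapted} to $q$ if
$$f(q)=0,\qquad\eta(q)=(1,0,0),\qquad\nu(q)=(0,0,1).$$
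Near $q$, the span of $\nu$ and $\eta$ contains a unique vector of the form $(1,-k,0)$. The trace of the ruling is then given by $x-k\cdot y=\text{const}$. The {\it slope} $k$ is a smooth function of $(\nu,\eta)$. Conversely, $\eta$ is the normalized component of $(1,-k,0)$ perpendicular to $\nu$, so it is a smooth function of $(\nu,k)$.

\begin{proposition}\label{prop:C1}
The map $\eta$ is of class $C^1$ on $M$, and $d\eta=0$ at the umbilic points.
\end{proposition}

\begin{proof}
Let $q$ be umbilic, take adapted coordinates, and let $R>0$. By Lemma~\ref{lem:massey}, the entire ruling through $q$ consists of umbilic points. So $\pi\circ f$ is a local diffeomorphism at each point of the compact disc $\{|y|\le R\}$ in this ruling, and it is injective on this disc. Hence there is a graph chart $\chi$ at $q$ with $B=(-\epsilon,\epsilon)\times\{|y|<R\}$.

Let $\chi(x,y)$ and $\chi(\tilde x,\tilde y)$ be two points near $q$, with slopes $k$ and $\tilde k$. The traces of their rulings are the graphs of
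$$Y\mapsto x+k\cdot(Y-y),\qquad Y\mapsto\tilde x+\tilde k\cdot(Y-\tilde y).$$
If the points are close enough to $q$, then $|k|\le1$, $|\tilde y|\le R/2$, and both graphs over $\{|Y|<R\}$ lie in $B$. The two rulings are equal or disjoint. So the difference of the two affine functions either vanishes identically or has no zero in $\{|Y|<R\}$. In both cases
$$R|k-\tilde k|\le|x-k\cdot y-\tilde x+\tilde k\cdot\tilde y|\le|x-\tilde x|+|y-\tilde y|+\frac R2|k-\tilde k|.$$
Since $R$ is arbitrary, $k$ has arbitrarily small Lipschitz constants on small neighborhoods of $q$. The same holds for $\nu$, since $d\nu_q=0$, and hence for $\eta$.

Thus $\eta$ is differentiable at each umbilic point, with $d\eta=0$. It is of class $C^1$ on $\Omega$ by Lemma~\ref{lem:massey}. The Lipschitz bound shows that $d\eta$ is continuous at the umbilic points too.
\end{proof}

\section{The representation formula}

Strips over an open interval are defined in the same way as strips over $\R$.

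\begin{lemma}\label{lem:strip}
A strip has a frame satisfying \eqref{eq:frame}. The map \eqref{eq:rep} is a flat front with normal $\nu(t)$ and lift metric
\begin{equation}\label{eq:metric}
ds^2_\#=\bigl(\kappa^2+(b+\mu\cdot w)^2\bigr)dt^2+|dw+a\,dt|^2.
\end{equation}
Its singular set is $\{b+\mu\cdot w=0\}$, and its umbilic set is $\{\kappa=0\}$.
\end{lemma}

\begin{proof}
Solve the linear equation $e'=-(\eta'\cdot e)\eta$. By (S1), a solution which is initially perpendicular to $\nu$ and $\eta$ remains so, and the inner products of such solutions are constant. This gives the frame (which is Bishop's frame when $\kappa\neq0$, as in \cite{H2}). Then
$$df=(b+\mu\cdot w)\,\eta\,dt+\sum(dw_j+a_j\,dt)\,e_j,\qquad d\nu=\kappa\,\eta\,dt.$$
By (S2), $\kappa$ and $b+\mu\cdot w$ never vanish together. All the assertions follow.
\end{proof}

\begin{lemma}\label{lem:transversal}
Let $f$ be as in Section 1, and let $c:I\to M$ be a $C^1$-curve transversal to the rulings. Then $(f\circ c,\nu\circ c,\eta\circ c)$ is a strip. Let $\Phi_c(t,w)$ be the point of the ruling through $c(t)$ at which $f$ takes the value \eqref{eq:rep}. Then $\Phi_c:I\times\R^{n-1}\to M$ is a local $C^1$-diffeomorphism.
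\end{lemma}

\begin{proof}
The three maps are of class $C^1$ by Proposition~\ref{prop:C1}, and (S1) follows from Lemma~\ref{lem:massey}. Suppose that $\kappa(t)=0$. Then $c(t)$ is umbilic, so $\eta'(t)=0$. Moreover $dL(c')=(\sigma',0)$ is not tangent to the image of the ruling, so $\sigma'\cdot\eta\ne0$. This is (S2).

The map $\Phi_c$ is continuous because the rulings vary continuously, and $L\circ\Phi_c$ is a $C^1$-immersion by Lemma~\ref{lem:strip}. Now apply (L2).
\end{proof}

\begin{proof}[Proof of Theorem A]
The universal cover $\tilde M$ carries a weakly complete flat front. If its normal is constant, this front is a local isometry of a complete manifold into a hyperplane, hence a bijection onto it, and $f$ is a hyperplane. So Section 1 applies to $\tilde M$. The rulings of $M$ are the projections of those of $\tilde M$. It remains only to find a generator.

Let $q\in\tilde M$. Choose a transversal curve $c:I\to\tilde M$ through $q$ such that $\Phi_c$ is injective on $I\times\{|w|<\delta\}$ for some $\delta>0$. Shorten it so that $\sigma(I)$ has diameter less than $\delta$. If $c(t_1)$ and $c(t_2)$ lie on the same ruling, then $c(t_2)=\Phi_c(t_1,w)$ with $|w|<\delta$, and so $t_1=t_2$. Therefore $\Phi_c$ is a diffeomorphism of $I\times\R^{n-1}$ onto an open union of rulings $V\ni q$.

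By \eqref{eq:metric}, the curves in $V$ orthogonal to the rulings are the graphs of the solutions of $w'=-a$. Exactly one of them passes through each point of $V$, and it crosses each ruling of $V$ exactly once. Let $c_0$ be a maximal unit speed curve in $\tilde M$ orthogonal to the rulings. By completeness it is defined on $\R$, and on each component of $c_0^{-1}(V)$ it runs through one entire graph. Hence each component of
$$\Phi_{c_0}^{-1}(V)=c_0^{-1}(V)\times\R^{n-1}$$
is mapped diffeomorphically onto $V$. Since $q$ is arbitrary, $\Phi_{c_0}:\R\times\R^{n-1}\to\tilde M$ is a covering. It is therefore a diffeomorphism, and $c_0$ is a generator of $\tilde M$.

The group $\Gamma$ of covering transformations permutes the rulings. So it acts on the $t$-line by $C^1$-diffeomorphisms. It preserves $f$, which is injective on each ruling. Thus an element which preserves a ruling has a fixed point, and is the identity. So the action on $\R$ is free, and in particular increasing. If $g(0)$ stays in a bounded interval, then $g(c_0(0))$ stays in a compact subset of $\tilde M$, because $f$ takes a fixed value at these points. Hence the orbit of $0$ has only finitely many points in each bounded interval. It follows that $\Gamma$ is either trivial or generated by the element $g$ for which $g(0)$ is positive and least.

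In the first case we are done. In the second, $M$ is a $C^1$ fibre bundle over the circle $\R/\Gamma$, and the fibres are the rulings. These are affine spaces by means of $f$, so local sections can be glued by a partition of unity. The resulting section is a generator, and it makes $M$ a vector bundle.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Lemma~\ref{lem:strip}. If $J=S^1$, then $\sigma$ is bounded and $f$ is proper, so the lift metric is complete.

Let $J=\R$. In the coordinates $t$ and $v:=w+\int_0^ta\,dt$, the metric \eqref{eq:metric} is
$$\lambda(t,v)^2dt^2+|dv|^2,\qquad\lambda:=\sqrt{\kappa^2+(b+\mu\cdot w)^2},$$
and $|\lambda(t,v)-\lambda(t,\tilde v)|\le|\mu(t)|\,|v-\tilde v|$. Suppose that \eqref{eq:W} fails, say on $[0,\infty)$. Then $\int_0^\infty\lambda(t,v(t))\,dt<\infty$ for a function $v$ of finite total variation $m$. Choose $0=t_0<t_1<\cdots\to\infty$ with $\int_{t_i}^{t_{i+1}}|\mu|\,dt\le1$. Consider the path which goes from $(t_i,v(t_i))$ to $(t_{i+1},v(t_i))$, and then to $(t_{i+1},v(t_{i+1}))$, for $i=0,1,\dots$. It is divergent, and its length is at most $\int_0^\infty\lambda(t,v(t))\,dt+2m$. So the metric is not complete.

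Conversely, suppose that there is a divergent piecewise $C^1$-path $(t(s),v(s))$ of finite length. We may assume that it starts at $t=0$. Since $v(s)$ is bounded, $t(s)$ is unbounded, say from above. Let $s(\tau)$ be the first time at which $t(s)=\tau\ge0$. The function $s(\tau)$ is increasing, so $\hat v(\tau):=v(s(\tau))$ has finite total variation. By the area formula,
$$\int_0^\infty\lambda(\tau,\hat v(\tau))\,d\tau\le\int\lambda(t(s),v(s))\,|t'(s)|\,ds<\infty.$$
Thus \eqref{eq:W} fails.

Finally, let $f$ be any weakly complete flat p-front. A hyperplane comes from a strip with constant $\nu$ and $\eta$. Otherwise take a generator $c:J\to M$ and lift it to $\tilde M$. By Lemma~\ref{lem:transversal}, it gives a strip over $J$. Send a point $(t,x)$ of \eqref{eq:rep0} to the point of the ruling through $c(t)$ at which $f=x$. This is a bijective local diffeomorphism onto $M$, and it preserves $f$ and $\pm\nu$.
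\end{proof}

\section{Smoothness}

We use Lemma A.1 and Proposition A.2 of the appendix.

\begin{proof}[Proof of Theorem C\,{\rm(1)}]
Assume \eqref{eq:moment}. It suffices to cover $M$ by $C^1$-charts in which $L$ is smooth. Indeed, by (L2), such charts are smoothly compatible with each other, and the smooth structure is unique.

Let $Z$ be the set where $\nu'$ vanishes to infinite order. Outside $Z$, the map $\eta$ is smooth by Proposition A.2. So the frame $e_j$ is smooth there, and $(t,w)$ is a chart of the required kind.

Now let $q$ be a point over $t_0\in Z$. It is umbilic. Take coordinates adapted to $q$, and write $\sigma=(\sigma^1,\sigma^2,\sigma^3)\in\R\times\R^{n-1}\times\R$. Near $q$ the front is a graph $z=u(x,y)$, and $(x,y)$ is a $C^1$-chart. The slope $k(t)$ is a smooth function of $(\nu(t),\eta(t))$. By Proposition A.2\,(2), all the products $k^\alpha\nu'$ are smooth near $t_0$. So Proposition A.2\,(1) applies to $h=\nu'$ and $k$.

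The function $t=t(x,y)$ satisfies
$$x=\Theta(t,y):=\sigma^1(t)+k(t)\cdot\bigl(y-\sigma^2(t)\bigr).$$
By (S2) we have $k(t_0)=k'(t_0)=0$ and $\Theta_t(t_0,0)=\sigma'(t_0)\cdot\eta(t_0)\ne0$. Hence $1/\Theta_t$ is bounded near $q$, and
$$t_x=1/\Theta_t,\qquad t_{y_j}=-k_j/\Theta_t.$$
Where $t\notin Z$, each partial derivative of positive order of $\nu(t(x,y))$ is therefore a finite sum of terms
$$\nu^{(i)}(t)\times(\text{a bounded function})\times(\text{a polynomial in }k,k',k'',\dots),\qquad i\ge1.$$
These terms tend to $0$ as $t$ approaches $Z$. The first derivatives of $\nu(t(x,y))$ are continuous and vanish where $t\in Z$. By Lemma A.1 they are smooth. So $\nu$ is a smooth function of $(x,y)$. The gradient of $u$ is a smooth function of $\nu$, so $u$ is smooth as well. Thus $(x,y)$ is a chart of the required kind.

Conversely, let $f$ be a weakly complete flat p-front of class $C^\infty$, other than a hyperplane. Approximate a generator by a smooth curve $c$ in the Whitney $C^1$-topology. The composition of $c$ with the projection $M\to J$ is still a diffeomorphism, so $c$ is a smooth generator. In its strip, $\sigma$ and $\nu$ are smooth. Where $\kappa\ne0$, so is $\eta=\pm\nu'/|\nu'|$.

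Let $q=c(t_0)$ be umbilic. Take adapted coordinates and a graph chart $(x,y)$, which is now smooth. Let $k(s)$ and $\nu_0(s)$ be the slope and the normal at the point $(s,0)$. Then $k$ is of class $C^1$ and $k(0)=0$. On a small box around the origin, the equation $x=s+k(s)\cdot y$ defines a $C^1$-function $s(x,y)$, which is constant on the rulings and satisfies
$$s(0,y)=0,\qquad s_{y_j}=-k_j(s)\,s_x.$$
Define $C^1$-maps
$$\Psi_\alpha(x,y):=\int_0^{s(x,y)}k(s)^\alpha\,\nu_0'(s)\,ds.$$
Let $\alpha+1_j$ be obtained by adding $1$ to the $j$-th entry of $\alpha$. Then $\partial_{y_j}\Psi_\alpha=-\partial_x\Psi_{\alpha+1_j}$ and $\Psi_{\alpha+1_j}(0,y)=0$. So
$$\Psi_{\alpha+1_j}(x,y)=-\int_0^x(\partial_{y_j}\Psi_\alpha)(\tau,y)\,d\tau.$$
(This recursion is the one behind Lagrange's inversion formula.) Since $\Psi_0=\nu-\nu(q)$ is smooth, all the $\Psi_\alpha$ are smooth by induction. Hence, along $c$, the products $k^\alpha\nu'=(\Psi_\alpha\circ c)'$ are smooth near $t_0$. Since $\eta$ is a smooth function of $(\nu,k)$, Proposition A.2\,(2) gives \eqref{eq:moment}.
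\end{proof}

\begin{proof}[Proof of Theorem C\,{\rm(2)}]
Let $r=\infty$ or $\omega$, and take a short transversal $C^r$-curve $c$ with $c(0)=q$. The hypothesis on $d\nu$ holds automatically for $r=\omega$, since $\nu$ is not constant. Near $q$ the normal depends only on the $C^1$-function $t$. So if $\nu'(t)$ vanished to infinite order at $0$, then $d\nu$ would vanish to infinite order at $q$. Hence $\nu'(t)=t^dX(t)$, with $X$ of class $C^r$ and $X(0)\ne0$. By continuity, $\eta=\pm X/|X|$ near $0$ with a constant sign. So $\eta(t)$ and the frame $e_j(t)$ are of class $C^r$. By (L2), $\Phi_c$ is a local $C^r$-diffeomorphism, and the assertion follows.
\end{proof}

The next proposition shows that Proposition~\ref{prop:C1} cannot be improved.

\begin{proposition}\label{prop:example}
Let $Z\subset\R$ be closed. Let $k:\R\to\R^{n-1}$ be a bounded $C^1$-map which is smooth outside $Z$ and has $k'=0$ on $Z$. Then there is a proper flat front of class $C^\infty$, with a smooth generator $c:\R\to M$, such that the ruling through $c(t)$ projects onto the hyperplane $x=t+k(t)\cdot y$, and is umbilic exactly when $t\in Z$.
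\end{proposition}

\begin{proof}
Let $\{\phi_i\}_{i\ge1}$ be a locally finite smooth partition of unity on $\R\setminus Z$ with compact supports. Choose $\epsilon_i>0$ so that $\|\epsilon_i\phi_ik^\alpha\|_{C^i}\le2^{-i}$ for $|\alpha|\le i$, and put $h:=\sum\epsilon_i\phi_i$. Then $h$ vanishes exactly on $Z$, and all the products $k^\alpha h$ are smooth. Take smooth $u,P,Q$ with
$$u'=P,\qquad P'=h,\qquad Q'=-hk,$$
and put
$$\sigma(t):=(t,0,u(t)),\qquad\nu:=\frac{(-P,-Q,1)}{\sqrt{1+P^2+|Q|^2}}.$$
Let $X$ be the component of $(1,-k,0)$ perpendicular to $\nu$. It never vanishes, and we put $\eta:=X/|X|$. Then
$$\nu\cdot\sigma'=0,\qquad\sigma'\cdot X=1,\qquad\nu'=\frac{-h}{\sqrt{1+P^2+|Q|^2}}\,X.$$
On $Z$ we have $P'=0$ and $Q'=k'=0$, so $\eta'=0$. Thus $(\sigma,\nu,\eta)$ is a strip. It satisfies \eqref{eq:moment} by Proposition A.2\,(2), so its front is smooth. This front is parametrized by
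$$(t,y)\mapsto\bigl(t+k\cdot y,\ y,\ u+(Pk+Q)\cdot y\bigr),$$
which is proper because $k$ is bounded. The curve $y=0$ is a smooth generator by (L2).
\end{proof}

\begin{proof}[Proof of Theorem C\,{\rm(3)}]
A proper front is weakly complete. In Proposition~\ref{prop:example}, $k(t)$ is a smooth function of the direction of the ruling through $c(t)$. So this direction is no more regular than $k$. Take $Z=\{0\}$. Then $k'$ can be any compactly supported continuous map which vanishes at $0$ and is smooth elsewhere. Its modulus of continuity at $0$ can therefore be arbitrarily bad.

For $n=2$, a vector field $\xi$ as in the definition of developability satisfies $d\nu(\xi)=0$. So it is tangent to the rulings on the dense set $\{t\ne0\}$, and hence everywhere. If $k$ is not of class $C^2$, then neither is $\xi$ near $c(0)$.
\end{proof}

\begin{example}\label{ex}
For $n=2$ one can take
$$k(t)=\frac{|t|^{3/2}}{1+t^2},\qquad h(t)=e^{-1/t^2}.$$
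The resulting smooth front has exactly one umbilic ruling. Along it, the direction of the rulings is not twice differentiable. The singular set is given by $1+k'(t)y=0$, and escapes to infinity as $t\to0$.
\end{example}

\section{The singular set}

By Lemma~\ref{lem:strip}, a ruling with $\mu\ne0$ always contains a singular point. So in the absence of singular points $\mu$ vanishes identically, the $e_j$ are constant, and we recover the cylinder theorem of \cite{HN}. We now turn to fronts with singular points. The fact that these escape to infinity near a zero of $\mu$ is also the key to the proof of Fact~\ref{fact} in \cite{MU}.

\begin{proof}[Proof of Theorem D]
Represent $f$ by a strip over $J$, and lift a point of the given component to $(t_0,w_0)\in\R\times\R^{n-1}$. Every connected subset of $\{b+\mu\cdot w=0\}$ which contains this point has bounded image. The singular points on the ruling $t=t_0$ form an affine subspace of dimension at least $n-2$, and of dimension $n-1$ if $\mu(t_0)=0$. Hence $n=2$ and $\mu(t_0)\ne0$.

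Let $I$ be the component of $\{\mu\ne0\}$ containing $t_0$. The graph $w=-b/\mu$ over $I$ is connected and singular, so its image is bounded. Suppose that $I$ has a finite endpoint $t_1$. Then $|w|=|f-\sigma|$ stays bounded as $t\to t_1$, and so $b(t_1)=\mu(t_1)=0$. The entire ruling $t=t_1$ is then singular, and it contains a limit point of the graph. This contradicts boundedness. Therefore $\mu$ never vanishes, and by (S2) neither does $\kappa$. So there are no umbilic points, and the singular set is the graph of $-b/\mu$. It meets each ruling exactly once, and is homeomorphic to $J$.

If $J=\R$, then $M$ is a plane, $f$ is co-orientable, and the singular set is not compact. Let $J=S^1$, and write
$$\nu(t+1)=\epsilon_1\nu(t),\qquad\eta(t+1)=\epsilon_2\eta(t),\qquad e_1(t+1)=\epsilon_3e_1(t)$$
with signs $\epsilon_i$. The determinant of $(\nu,\eta,e_1)$ is constant, so $\epsilon_1\epsilon_2\epsilon_3=1$. By \eqref{eq:frame},
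$$\kappa(t+1)=\epsilon_3\kappa(t),\qquad\mu(t+1)=\epsilon_1\mu(t).$$
As $\kappa$ and $\mu$ have no zeros, $\epsilon_1=\epsilon_3=1$. Thus $f$ is co-orientable and $M$ is diffeomorphic to $S^1\times\R$. Finally, let $\phi\ge0$ be a function with compact support which equals $1$ on the singular set. Then $df\cdot df+\phi\,d\nu\cdot d\nu$ is a Riemannian metric, and it is complete because $f$ is proper. So $f$ is complete.
\end{proof}

\begin{remark}
Suppose that $f$ in Theorem D is smooth. By Theorem C\,(2), the singular set is then a smooth generator. With this generator $b=0$, and \eqref{eq:rep} becomes
$$f(t,w)=\int a\,e_1\,dt+w\,e_1(t).$$
For $J=S^1$ this is the formula of \cite[Theorem B]{MU}. The case $J=\R$ also occurs, for instance for the universal cover of a circular cone. Example~\ref{ex} shows that boundedness cannot be dropped from Theorem D.
\end{remark}

\section*{Appendix: Smooth products with a non-smooth factor}

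\begin{lemA}
Let $g$ be a continuous function on an open subset of $\R^m$ which vanishes on a closed subset $Z$ and is smooth outside $Z$. Suppose that all partial derivatives of $g$ tend to $0$ at the points of $Z$. Then $g$ is smooth.
\end{lemA}

\begin{proof}
Let $z\in Z$, and let $x\notin Z$ be close to $z$. Apply the mean value theorem on the segment from $x$ towards $z$, up to its first point in $Z$. This gives $g(x)=o(|x-z|)$. So $g$ is of class $C^1$, with $dg=0$ on $Z$. Repeat the argument for the partial derivatives.
\end{proof}

\begin{propA}
Let $I$ be an open interval, $h:I\to\R^p$ a smooth map, and $k:I\to\R^d$ a continuous map. Suppose that $k^\alpha h$ is smooth for every multi-index $\alpha$. Let $Z$ be the closed set where $h$ vanishes to infinite order.
\begin{enumerate}[\rm(1)]
\item The map $k$ is smooth on $I\setminus Z$. For each $i\ge0$ and each polynomial $Q$ in the components of $k,k',k'',\dots$, the product $Q\,h^{(i)}$ tends to $0$ at the points of $Z$.
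\item If $G$ is a smooth function near the graph of $k$, then $G(t,k(t))\,h(t)$ is smooth on $I$.
\end{enumerate}
\end{propA}

\begin{proof}
Let $t_0\notin Z$. Some component of $h$ has a finite order $l$ at $t_0$. Its product with $k$ is smooth and is $O(|t-t_0|^l)$. Dividing both by $(t-t_0)^l$ shows that $k$ is smooth near $t_0$.

Now fix one component of $h$ and one component of $k$, and denote them again by $h$ and $k$. Let $I_0\subset I$ be a compact interval. For $t\in I_0\setminus Z$ put $h_i:=h^{(i)}(t)/i!$ and $k_j:=k^{(j)}(t)/j!$. We claim that
$$|h_i|\,|k_j|^m\ \text{ is bounded on }I_0\setminus Z\text{ for all }i,j,m\ge0.\leqno{(*)}$$
We use induction on the pair $(i,j)$ in lexicographic order, for all $m$ at once. The case $j=0$ is clear. Let $j\ge1$ and $m\ge1$, and put
$$T(s):=\sum_{l<j}k_ls^l,\qquad N:=1+\max_{l<j}|k_l|.$$
We compute the coefficient of $s^{i+jm}$ in the Taylor series of
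$$h(t+s)\bigl(k(t+s)-T(s)\bigr)^m$$
in two ways.

First, this coefficient is $h_ik_j^m$ plus a sum of terms $h_l$, with $l<i$, multiplied by monomials in $k_j,k_{j+1},\dots$. A monomial is bounded by a sum of powers of its factors, so these terms are bounded by the induction hypothesis.

Second, expand the $m$-th power by the binomial formula. The functions $h,hk,\dots,hk^m$ are smooth on $I$, so each of their derivatives is bounded on $I_0$. Hence the coefficient is $O(N^m)$.

Comparing the two, we get $|h_i||k_j|^m\le C_mN^m$ for every $m$. Using this with $2m$ in place of $m$,
$$\bigl(|h_i||k_j|^m\bigr)^2\le C_{2m}\,|h_i|\,N^{2m}.$$
The right-hand side is bounded by the induction hypothesis for the pairs $(i,l)$ with $l<j$. This proves $(*)$.

Return to the vector-valued maps. By $(*)$, $Q^2|h^{(i)}|$ is bounded on $I_0\setminus Z$. So $|Q\,h^{(i)}|\le C|h^{(i)}|^{1/2}$, which proves (1). Outside $Z$, each derivative of $G(t,k)h$ is a finite sum of terms $Q\,h^{(i)}$ multiplied by functions which are continuous on $I$. So (2) follows from (1) and Lemma A.1.
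\end{proof}

\end{document}
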